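\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bd}{\partial}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title[Exact rates for area-preserving geometric flows]{Exact decay rates for the Mullins-Sekerka and the area-preserving curvature flow in the planar flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flat flows of the Mullins-Sekerka equation and of the area-preserving curvature flow in $\T^2$ are known to converge exponentially to disks, their complement, or strips. We prove that every such flow either stops in finite time or has an exact decay exponent, which is an eigenvalue of the flow linearized at the limit. No assumption is made on the initial set, and the limit may contain tangent disks. For the curvature flow we also prove eventual smoothness and convergence of the perimeters in all cases. For the Mullins-Sekerka flow we prove $C^1$ convergence to strips, and hence convergence of the perimeters, under a non-resonance condition satisfied by almost every limit configuration.
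\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast two area-preserving flows on $\T^2=\R^2/\Z^2$ reach equilibrium, and examines whether perimeter is lost in the limit. The first is the two-phase Mullins-Sekerka flow
\begin{equation}\label{MS}
V=[\bd_\nu u]\ \text{ and }\ u=\kappa\ \text{ on }\bd E(t),\qquad \Delta u=0\ \text{ in }\T^2\setminus\bd E(t).
\end{equation}
Here $V$ is the outer normal velocity, $\kappa$ is the curvature, and $[\bd_\nu u]$ is the outer minus the inner normal derivative. The second is the area-preserving curvature flow
\begin{equation}\label{CF}
V=\bar\kappa-\kappa\quad\text{on }\bd E(t),
\end{equation}
where $\bar\kappa$ is the average of $\kappa$. Both are gradient flows of the perimeter, and both can become singular. We therefore work with \emph{flat flows}, the limits of the minimizing movement schemes of \cite{ATW,LS,Rog,MSS,Jul}, which exist for all times.

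The behavior of smooth solutions near a stable equilibrium is well understood, see \cite{ES,AFJM}, and \cite{Luk,SWW} for quantitative relaxation estimates. For planar flat flows, exponential convergence to disks was proved by Julin, Morini, Ponsiglione and Spadaro \cite{JMPS}. Arya, De Gennaro and Kubin \cite{ADK} then treated arbitrary initial data in $\T^2$. They showed that every flat flow of \eqref{MS} or \eqref{CF} satisfies
\begin{equation}\label{ADK}
|E(t)\triangle E_\infty|\le Ce^{-t/C},
\end{equation}
where $E_\infty$ is a union of disjoint equal disks, the complement of such a union, or a union of parallel strips. The constant $C$ is not identified and depends on the flow. When the limit consists of strips, they obtained the convergence of the perimeters if $P(E(0))<4$. They left open whether, in general, a strip can collapse onto a line or two strips can merge as $t\to\infty$.

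More recently, eventual smoothness was proved for \eqref{CF} in $\R^2$ and $\R^3$ by Arya, Jeon and Julin \cite{AJJ}, and for \eqref{MS} in large three-dimensional tori by Fusco, Julin and Morini \cite{FJM}. Both results concern limits made of separated balls, and their rates are not explicit.

To state our results we fix some notation. Passing to complements if necessary, we may assume that one of the following holds:
\begin{itemize}
\item[(D)] $E_\infty$ is a union of $n$ disjoint open disks of radius $r$, possibly tangent;
\item[(S)] $E_\infty$ is bounded by $n$ distinct parallel closed geodesics of length $L$.
\end{itemize}
In (S), strips that touch are regarded as one strip. Let $\Gamma$ be the disjoint union of the $n$ boundary curves, $\nu_0$ their outer normal, and $\kappa_0\in\{1/r,0\}$ their curvature. The \emph{graph} of $f:\Gamma\to\R$ is $\{x+f(x)\nu_0(x)\}$. We put
\[
B(\vf)=\int_\Gamma\big(\vf'^2-\kappa_0^2\vf^2\big).
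\]
We call $\lambda$ an \emph{eigenvalue} if there is $\vf\ne0$ with $\int_\Gamma\vf=0$ such that, for some $U\in H^1(\T^2)$ in the first case,
\begin{equation}\label{eig}
\begin{aligned}
&-\vf''-\kappa_0^2\vf=U\ \text{ on }\Gamma,\quad-\Delta U=\lambda\vf\,\Ha\llcorner\Gamma&&\text{for \eqref{MS}},\\
&-\vf''-\kappa_0^2\vf=\lambda\vf\ \text{ on }\Gamma&&\text{for \eqref{CF}}.
\end{aligned}
\end{equation}
These are the eigenvalues of $B$ with respect to the $H^{-1}(\T^2)$ and the $L^2(\Gamma)$ norm. They have finite multiplicity and tend to $+\infty$. Our main result is the sharp form of \eqref{ADK}.

\begin{thrm}\label{main}
Let $\{E(t)\}_{t\ge0}$ be a flat flow of \eqref{MS} or \eqref{CF} starting from a set of finite perimeter in $\T^2$ of area $m\in(0,1)$. Then either $E(t)=E_\infty$ for all large $t$, or there is an eigenvalue $\lambda>0$ such that
\[
|E(t)\triangle E_\infty|\le Ce^{-\lambda t}\qquad\text{and}\qquad\lim_{t\to\infty}\frac1t\log|E(t)\triangle E_\infty|=-\lambda.
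\]
\end{thrm}

In particular, \eqref{ADK} holds with rate $\lambda_1$, the least positive eigenvalue, which depends only on $E_\infty$. For \eqref{CF} we have $\lambda_1=3/r^2$ in case (D) and $\lambda_1=4\pi^2/L^2$ in case (S). For \eqref{MS} and a single strip with $L=1$, separation of variables gives
\[
\lambda_1=8\pi^3\big(\tanh\pi m+\tanh\pi(1-m)\big).
\]
Remark~\ref{attained} gives flat flows whose exponent is exactly $\lambda_1$.

For the curvature flow we answer the question of \cite{ADK} completely.

\begin{thrm}\label{mainCF}
Consider a flat flow of \eqref{CF} that is not eventually constant. For all large $t$, $\bd E(t)$ is the graph of a smooth function $f(t)$ on $\Gamma$, and \eqref{CF} holds classically on each of the $n$ curves. There is an eigenfunction $\vf$ for $\lambda$ such that $e^{\lambda t}f(t)\to\vf$ in $C^\infty(\Gamma)$, and
\begin{equation}\label{limits}
e^{\lambda t}|E(t)\triangle E_\infty|\to\|\vf\|_{L^1(\Gamma)}>0,\qquad e^{2\lambda t}\big(P(E(t))-P(E_\infty)\big)\to\tfrac12B(\vf)>0.
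\end{equation}
\end{thrm}

For \eqref{MS} in case (S), we call $\lambda$ \emph{resonant} if one of its eigenfunctions vanishes identically on a component of $\Gamma$.

\begin{thrm}\label{mainMS}
Consider a flat flow of \eqref{MS} in case (S) that is not eventually constant.
\begin{itemize}
\item[(i)] For every $\rho>0$, the set of $s\in[t,t+1]$ for which the Hausdorff distance from $\bd E(s)$ to $\Gamma$ exceeds $\rho$ has measure tending to zero as $t\to\infty$.
\item[(ii)] Assume that $\lambda$ is not resonant, or that $P(E(0))<P(E_\infty)+2L$. Then $\bd E(t)$ is the graph of a function $f(t)$ on $\Gamma$ for all large $t$. Moreover, $e^{\lambda t}f(t)$ converges in $C^1(\Gamma)$ to an eigenfunction $\vf$, and \eqref{limits} holds.
\end{itemize}
\end{thrm}

A single strip has no resonant eigenvalue unless $m=\frac12$ and $L>1$. For any direction and any number of strips, there is none for almost every position of the boundary lines (Proposition~\ref{generic}). When both assumptions in (ii) fail, we do not prove the convergence of the perimeters. Theorem~\ref{main} and part (i) have no such exception.

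The main difficulty is hidden multiplicity. The approximating boundaries may consist of more than $n$ curves, and the extra ones would change the linearized equation. For \eqref{MS} we first show that a Dirichlet quotient is almost monotone, whatever the multiplicity. Such quotients are a classical tool for smooth evolutions \cite{AN,FS}. To use one for flat flows we rely on De Giorgi's interpolation \cite{AGS}, which was applied to \eqref{MS} in \cite{HS}. We then compute, to second order, the evolution of a weighted area of $E(t)\triangle E_\infty$, a quantity familiar from relative entropy arguments \cite{FHLS}. The multiplicities enter this computation linearly, while they enter a lower bound for the same quantity quadratically. This forces multiplicity one on every line where the limit profile is nonzero.

For \eqref{CF} we show that the scheme cannot move length from one place to another without dissipation. This allows us to propagate a curvature bound from step to step, in the spirit of \cite{JN,FJM}, with constants that do not depend on the distance between the curves.

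\section{Sets with Almost Constant Curvature}

Both schemes, recalled in the next sections, produce sets $E_k$ of area $m$ and non-increasing perimeter. We write $\chi_k=\chi_{E_k}$ and $E^h(t)=E_k$ for $t\in((k-1)h,kh]$. Fix a flat flow and a sequence $h\to0$ that generates it. By the standard H\"older estimates in time, we may take $E(t)$ continuous in $L^1$, and the convergence is locally uniform in $t$. By $\bd E(t)$ we mean the support of $D\chi_{E(t)}$. Along a subsequence, $P(E^h(t))\to p(t)$ for every $t$. We set
\[
p_\infty=\lim_{t\to\infty}p(t),\qquad\E(t)=p(t)-p_\infty,\qquad z(t)=\chi_{E(t)}-\chi_{E_\infty}.
\]
A priori, $p_\infty$ may exceed $P(E_\infty)$. We write $\|z\|_*=\sup\{\int z\phi:\|\nabla\phi\|_2\le1\}$. Statements on discrete flows refer to an arbitrary bounded time interval and to $h$ small depending on that interval. Constants may depend on the flat flow, but not on $h$ or on time.

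Let $\omega(E)=\|\kappa-\bar\kappa\|_{L^2(\bd E)}$. We use the quantitative Alexandrov theorem \cite[Theorem 2.2]{ADK} in the following form. Suppose that $E$ is of class $C^2$, $|E|=m$, $P(E)\le P(E(0))$, and $\omega(E)$ is small. Then the components of $\bd E$ are normal graphs over the boundary curves of a model set (equal disks, their complement, or parallel strips of total area $m$). The $C^1$ norms of the graphs vanish with $\omega(E)$, and the two perimeters differ by at most $C\omega(E)^2$.

In case (S) we use orthonormal coordinates $(x,y)$, with $x\in\R/L\Z$, in which $\Gamma$ consists of the lines $y=a_l$, $l=1,\dots,n$. We call the $x$ direction horizontal.

\begin{lemma}\label{structure}
For every $\eta>0$ there is $\eta_1>0$ with the following property. If $E$ is as above and $\omega(E)+|E\triangle E_\infty|+|P(E)-p_\infty|\le\eta_1$, then
\begin{equation}\label{alex}
|P(E)-p_\infty|+\|\kappa-\kappa_0\|_{L^2(\bd E)}^2\le C\omega(E)^2.
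\end{equation}
In case (D), $p_\infty=P(E_\infty)$ and $\bd E$ is the graph of some $f$ with $\|f\|_{C^1(\Gamma)}\le\eta$. In case (S), $p_\infty=NL$ for an even $N\ge n$, and $\bd E$ consists of $N$ graphs $y=f_i(x)$ with $|f_i'|\le\eta$.
\end{lemma}

\begin{proof}
Group the model sets according to the number of disks, the number of holes, or the direction of the strips. The perimeter bound leaves finitely many families and finitely many values of the perimeter. Since $0<m<1$, the closures of these families in $L^1$ are compact and pairwise disjoint. For small $\eta_1$, the model of $E$ therefore belongs to the family of $E_\infty$, is close to $E_\infty$, and has perimeter $p_\infty$. Finally, $\bar\kappa=0$ in case (S) and $\bar\kappa=2\pi n/P(E)$ in case (D), which gives \eqref{alex}.
\end{proof}

We fix $\eta$ small in terms of $E_\infty$ and $P(E(0))$. In case (S) we order the graphs cyclically, so that $f_{N+1}$ is the next lift of the first graph. We write $f_i=c_i+w_i$, where $c_i$ is constant and $w_i$ has zero mean. Let $\sigma_i=1$ if $E$ lies just below the $i$-th graph, and $\sigma_i=-1$ otherwise. Then
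\begin{equation}\label{graphs}
\kappa=-\sigma_i\Big(\frac{w_i'}{\sqrt{1+w_i'^2}}\Big)',\qquad\|w_i\|_{H^1}^2\le C(P(E)-p_\infty),\qquad\|w_i\|_{H^2}\le C\omega(E).
\end{equation}
In particular, $\int\kappa\,dx=0$ on each graph. For $u\in H^1$ we have $|u(x,y)-u(x,y')|\le|y-y'|^{1/2}\|\bd_yu(x,\cdot)\|_2$, and consequently
\begin{equation}\label{slice}
\Big|\int\!\!\int_{f(x)}^{\tilde f(x)}\big(u(x,y)-u(x,f(x))\big)\,dy\,dx\Big|\le C\|\nabla u\|_2\|\tilde f-f\|_{L^3}^{3/2}.
\end{equation}
The same estimate holds in polar coordinates near a circle. The next lemma says that the perimeter behaves like a homogeneous function of degree two near $E_\infty$, even if $N>n$.

\begin{lemma}\label{euler}
Let $E$ be as in Lemma~\ref{structure} and $z=\chi_E-\chi_{E_\infty}$.
\begin{itemize}
\item[(a)] In case (D), $\|f\|_{H^1}\le C\big(|P(E)-p_\infty|^{1/2}+\|z\|_*\big)$.
\item[(b)] Let $u\in H^1(\T^2)$ have trace $\kappa$ on $\bd E$, with $g=\|\nabla u\|_2\le1$. Suppose that $|P(E)-p_\infty|^{1/2}+\|z\|_*+\|z\|_1\le\e$, with $\e$ small. Then $\|u-\kappa_0\|_{H^1}\le Cg$ and
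\[
\Big|\int uz-2(P(E)-p_\infty)\Big|\le C(g+\e)\e^{3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (b), the trace inequality on each graph gives $\omega(E)\le Cg$. Together with \eqref{alex} it also bounds the mean of $u-\kappa_0$ by $Cg$.

\textbf{Case (D):} Up to a constant, perimeter minus $\kappa_0$ times area is
\[
\mathcal F(f)=\int_\Gamma\Big(\sqrt{(1+\kappa_0f)^2+f'^2}-\kappa_0f-\tfrac12\kappa_0^2f^2\Big).
\]
By Taylor's formula, both $2(P(E)-p_\infty)=2(\mathcal F(f)-\mathcal F(0))$ and $\mathcal F'(f)f=\int_\Gamma(\kappa-\kappa_0)(1+\kappa_0f)f$ equal $B(f)+O(\|f\|_{C^1}\|f\|_{H^1}^2)$. In particular,
\[
\|f\|_{H^1}^2\le C|P(E)-p_\infty|+C\|f\|_2^2.
\]
By \eqref{slice}, $z-f\Ha\llcorner\Gamma$ has norm at most $C\|f\|_\infty^{3/2}$ in the dual of $H^1(\T^2)$. The map $f\mapsto f\Ha\llcorner\Gamma$ is injective on $L^2(\Gamma)$, because the circles meet at finitely many points. Ehrling's lemma gives, for every $\theta>0$,
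\[
\|f\|_2\le\theta\|f\|_{H^1}+C_\theta\big(\|z\|_*+\|f\|_\infty^{3/2}\big).
\]
Since $\eta$ is small, (a) follows. In (b) we thus have $\|f\|_{H^1}\le C\e$ and $\|f\|_{H^2}\le C(g+\e)$. By \eqref{slice}, $\int uz=\int(u-\kappa_0)z=\mathcal F'(f)f+O(g\e^{3/2})$, which proves the claim.

\textbf{Case (S):} Let $F$ be the set obtained from $E$ by replacing each $f_i$ with $c_i$. By \eqref{slice} and \eqref{graphs},
\[
\int u(\chi_E-\chi_F)=\sum_i\int\frac{w_i'^2}{\sqrt{1+w_i'^2}}\,dx+O(g\e^{3/2})=2(P(E)-p_\infty)+O(g\e^{3/2}).
\]
The set $F\triangle E_\infty$ is a union of horizontal bands of total width at most $C\e$, and each band has some line $y=c_i$ on its boundary. Since $\int u(x,f_i(x))\,dx=0$, we have $|\int u(x,y)\,dx|\le Cg\e^{1/2}$ in these bands. Hence $|\int u(\chi_F-\chi_{E_\infty})|\le Cg\e^{3/2}$.
\end{proof}

\section{Exact Asymptotics of the Mullins-Sekerka Flow}

In the scheme for \eqref{MS}, the set $E_k$ minimizes $P(F)+\frac1{2h}\|\chi_F-\chi_{k-1}\|_*^2$ among sets of area $m$. It is of class $C^3$, and there is a potential $u_k$ with
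\[
h\Delta u_k=\chi_k-\chi_{k-1}\ \text{ in }\T^2,\qquad u_k=\kappa\ \text{ on }\bd E_k;
\]
see \cite{JMPS,ADK}. We put $g_k=\|\nabla u_k\|_2=\|\chi_k-\chi_{k-1}\|_*/h$, and denote by $u^h$, $g^h$ the corresponding step functions of time.

For $t=(k-1)h+\tau$ with $0<\tau\le h$, De Giorgi's interpolant $\tilde E^h(t)$ is a minimizer of the same problem with $\tau$ in place of $h$. Its perimeter lies between $P(E_k)$ and $P(E_{k-1})$, and its distance from $E_{k-1}$ in $\|\cdot\|_*$ is $O(\sqrt h)$. Let $\tilde g^h(t)$ be the Dirichlet norm of its potential. By \cite[Theorem 3.1.4]{AGS},
\begin{equation}\label{DG}
\frac12\int_{s+h}^t\big((g^h)^2+(\tilde g^h)^2\big)\le P(E^h(s))-P(E^h(t)).
\end{equation}

By \cite[Proposition 3.3]{ADK} and its proof, these minimizers satisfy $\omega\le Cg$ whenever the Dirichlet norm $g$ of their potential is small. We can thus fix $\eta_0>0$ small and $T$ large such that Lemma~\ref{structure} applies, after time $T$, to every step or interpolant with $g\le\eta_0$. We call these \emph{good}, and the others \emph{bad}. From now on $t\ge T$.

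Let $\gamma$, $\tilde\gamma$ be weak $L^2_{loc}$ limits of $g^h$, $\tilde g^h$, and let $D=-\E'$ denote the pointwise derivative. The inequality $P-p_\infty\le Cg^2$ holds for good sets by \eqref{alex}, and trivially for bad ones. Therefore, almost everywhere,
\begin{equation}\label{basic}
\|z'\|_*\le\gamma,\qquad\gamma^2+\tilde\gamma^2\le2D,\qquad\sqrt\E\le C\min\{\gamma,\tilde\gamma\}.
\end{equation}
It follows that $\E$ decays exponentially and that $\gamma\le CD/\sqrt\E$. Hence, for $s<t$,
\begin{equation}\label{length}
\|z(t)-z(s)\|_*\le C\big(\sqrt{\E(s)}-\sqrt{\E(t)}\big),\qquad\|z(s)\|_*\le C\sqrt{\E(s)}.
\end{equation}
If $\E$ vanishes at some time, the flow is constant afterwards. We assume in the rest of this section that $\E>0$.

In case (S), fix a smooth function $\psi=\psi(y)$ on $\T^2$ that equals the signed distance $\sd_{E_\infty}$ near $\Gamma$, is negative in $E_\infty$, and is positive outside $\overline{E_\infty}$. Set
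\[
M(t)=\int\psi z(t)=\int_{E(t)\triangle E_\infty}|\psi|,
\]
and define $M_k$ in the same way from $E_k$.

For a good step, let $\Omega_i=\{f_i<y<f_{i+1}\}$ and $d_i=c_{i+1}-c_i$, and put
\[
\beta_i=\frac{\psi(c_{i+1})-\psi(c_i)}{d_i},\qquad\psi_i(y)=\psi(y)-\psi(c_i)-\beta_i(y-c_i).
\]
If $d_i\ge4\max_j\|w_j\|_\infty$, let $\xi_i$ be the function on $\Omega_i$ that is affine in $y$ and equals $\psi_i$ on $\bd\Omega_i$. Otherwise let $\xi_i=\psi_i$.

\begin{lemma}\label{flux}
In case (S), if the steps $k-1$ and $k$ are good, then
\begin{equation}\label{fluxeq}
\frac{M_k-M_{k-1}}h=-\sum_i\int_{\Omega_i}\nabla u_k\cdot\nabla\xi_i+o(1),\qquad\|\nabla\xi_i\|_{L^2(\Omega_i)}^2\le Cd_i\,(P(E_k)-p_\infty),
\end{equation}
where $o(1)\to0$ as $h\to0$, uniformly in $k$. For all steps,
\begin{equation}\label{fluxbound}
|M_k-M_{k-1}|\le Ch(g_k^2+g_{k-1}^2)+o(h).
\end{equation}
\end{lemma}

\begin{proof}
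\textbf{Step 1:} Given $\rho>0$, we show that $E_k\triangle E_{k-1}$ lies within distance $2\rho$ of $\bd E_k$ for small $h$. Since $\|\chi_k-\chi_{k-1}\|_*\le h$, it suffices to show that $\bd E_{k-1}$ lies within distance $\rho$ of $\bd E_k$.

Suppose that a ball $B_\rho$ centered on $\bd E_{k-1}$ misses $\bd E_k$. By symmetry we may assume that it misses $E_k$. Testing with a cutoff function gives $|E_{k-1}\cap B_{3\rho/4}|\le Ch$. Choose $\rho'\in(\rho/2,3\rho/4)$ with $\Ha(E_{k-1}\cap\bd B_{\rho'})\le C_\rho h$. Let $F$ be obtained from $E_{k-1}$ by replacing $E_{k-1}\cap B_{\rho'}$ with a concentric disk of the same area. The graph through the center has length at least $\rho$ in $B_{\rho'}$. Hence
\[
P(F)\le P(E_{k-1})-\rho+C_\rho\sqrt h,\qquad\|\chi_F-\chi_{k-2}\|_*\le h+C\|\chi_F-\chi_{k-1}\|_{L^{4/3}}\le Ch^{3/4}.
\]
For small $h$ this contradicts the minimality of $E_{k-1}$.

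\textbf{Step 2:} Since $\int\kappa\,dx=0$ on every graph, we have $\int_{\Omega_i}\bd_yu_k=0$. Let $\zeta=\psi_i-\xi_i$ on $\Omega_i$. This function vanishes on $\bd E_k$, and
\[
M_k-M_{k-1}=-h\sum_i\int_{\Omega_i}\nabla u_k\cdot\nabla\psi_i=-h\sum_i\int_{\Omega_i}\nabla u_k\cdot\nabla\xi_i+\int\zeta(\chi_k-\chi_{k-1}).
\]
The function $\psi_i$ vanishes at $c_i$ and $c_{i+1}$, so $|\psi_i'(y)|\le C(d_i+|y-c_i|)$. In a layer of the first kind, the boundary values of $\xi_i$ are thus bounded by $Cd_i|w_i|$ and $Cd_i|w_{i+1}|$, and
\[
|\nabla\xi_i|\le C\big(|w_i|+|w_i'|+|w_{i+1}|+|w_{i+1}'|\big).
\]
In a layer of the second kind, $|\nabla\xi_i|\le C\max_j\|w_j\|_\infty$. With \eqref{graphs}, this proves the estimate in \eqref{fluxeq}. It also shows that $\zeta$ is uniformly Lipschitz.

By Step 1, in the last integral we may cut $\zeta$ off between the distances $2\rho$ and $4\rho$ from $\bd E_k$. The resulting function has Dirichlet norm at most $C\sqrt\rho$, so the integral is at most $C\sqrt\rho\,h$ in absolute value. As $\rho$ is arbitrary, \eqref{fluxeq} follows.

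For two good steps, \eqref{fluxbound} follows from \eqref{fluxeq} and \eqref{alex}. If one of the steps is bad, we use $|M_k-M_{k-1}|\le Chg_k\le Ch\max\{g_k,g_{k-1}\}^2$.
\end{proof}

\begin{lemma}\label{L1}
We have $\|z(t)\|_1\le C\sqrt{\E(t)}$. In case (S) we also have $M(t)\le C\E(t)$.
\end{lemma}

\begin{proof}
In case (S), sum \eqref{fluxbound}, use \eqref{DG}, and let $h\to0$. Since $M\to0$ at infinity, we get $M\le C\E$. Moreover, $\|z\|_1\le C\rho+CM/\rho$ for every small $\rho$, so $\|z\|_1\le C\sqrt M$.

In case (D), let $k$ be the step at time $t$, and let $k'\ge k$ be the first good step. By \eqref{DG} it occurs before time $t+1$, and
\[
\|\chi_{k'}-\chi_k\|_*\le\sum_{k<j\le k'}hg_j\le C\E(t)+h.
\]
Sets of bounded perimeter satisfy $|E\triangle F|\le C\|\chi_E-\chi_F\|_*^{1/2}$, see \cite[Lemma 4.4]{JMPS}. It remains to apply Lemma~\ref{euler}(a) to $E_{k'}$, use \eqref{length}, and let $h\to0$.
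\end{proof}

\begin{prop}\label{freq}
Let $I=\|z\|_*^2$. For $C_0$ large, the function $\Theta=\frac I{2\E}-C_0\E^{1/4}$ is non-decreasing and has a limit $1/\lambda\in(0,\infty)$. Moreover, $\E(t)\le Ce^{-2\lambda t}$, and $\E(t+s)/\E(t)\to e^{-2\lambda s}$ as $t\to\infty$, locally uniformly in $s\ge0$.
\end{prop}

\begin{proof}
On a time interval $[s,t]$, Lemma~\ref{euler}(b) applies to all good steps and interpolants with $\e=C\sqrt{\E(s)}$, by \eqref{length} and Lemma~\ref{L1}. For bad ones, $|\int uz|+|P-p_\infty|\le Cg^2\e$ and $P-p_\infty\le Cg\e^{3/2}$. In all cases, therefore,
\begin{equation}\label{disc}
\begin{aligned}
\Big|\int uz-2(P-p_\infty)\Big|&\le C(g+\e)\e^{3/2}+Cg^2\e,\\
2(P-p_\infty)&\le g\|z\|_*+C(g+\e)\e^{3/2},
\end{aligned}
\end{equation}
where $u,g,z,P$ refer to the set in question. Note that $I(t)-I(s)$ is the limit of $-2\int_s^t\int u^h(\chi_{E^h}-\chi_{E_\infty})$. We integrate \eqref{disc} over $[s+h,t]$, let $h\to0$, divide by $t-s$, and let $t\downarrow s$. Using \eqref{DG} and \eqref{basic}, we obtain almost everywhere
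\begin{equation}\label{Iprime}
|I'+4\E|\le C\E^{1/4}D,\qquad2\E\le\min\{\gamma,\tilde\gamma\}\big(\sqrt I+C\E^{3/4}\big).
\end{equation}
Since $I\le C\E$, the second inequality gives
\begin{equation}\label{Dlow}
D\ge\frac{4\E^2}{I+C\E^{5/4}}.
\end{equation}
For $C_0$ large, it follows that
\[
\Theta'=\frac{I'}{2\E}+\frac{ID}{2\E^2}+\frac{C_0}4\E^{-3/4}D\ge-2+\frac{(I+C\E^{5/4})D}{2\E^2}\ge0.
\]
The singular part of the derivative of $\Theta$ is nonnegative too, because $I$ is absolutely continuous and $\E$ is non-increasing. Hence $\Theta$ increases to a limit $\Theta_\infty\in[0,\infty)$, and \eqref{Dlow} yields
\[
D\ge\frac{2\E}{\Theta_\infty+C\E^{1/4}}.
\]
If $\Theta_\infty=0$, then $(\E^{1/4})'\le-c$, which contradicts $\E>0$. So we may set $\lambda=1/\Theta_\infty$. Then $(\log\E)'\le-2\lambda+C\E^{1/4}$, and the last term is integrable. This proves the upper bound.

Finally, $I=(2/\lambda+o(1))\E$. By \eqref{Iprime}, the function $y(s)=\E(t+s)/\E(t)$ satisfies $y(s)=1-2\lambda\int_0^sy+o(1)$ as $t\to\infty$. Gronwall's lemma gives the last claim.
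\end{proof}

We now identify $\lambda$ by a blow-up at infinite time.

\begin{prop}\label{blowup}
Every sequence $t_j\to\infty$ has a subsequence along which $z(t_j)/\sqrt{\E(t_j)}$ converges in $\|\cdot\|_*$ to $\vf\,\Ha\llcorner\Gamma$, where $\vf$ is an eigenfunction with eigenvalue $\lambda$. In case (S), Theorem~\ref{mainMS}(i) holds, and $N=n$ if $\lambda$ is not resonant.
\end{prop}

\begin{proof}
\textbf{Step 1: Self-similarity.} Let $\e_j=\sqrt{\E(t_j)}$ and
\[
\hat z_j(s)=\frac{\chi_{E^{h_j}(t_j+s)}-\chi_{E_\infty}}{\e_j},\qquad\hat u_j(s)=\frac{u^{h_j}(t_j+s)-\kappa_0}{\e_j}.
\]
We choose $h_j$ so small that, for $s\in[0,j]$, the $L^1$ and $H^{-1}$ distances from the flat flow and the error in \eqref{fluxeq} are $o(\e_j^2)$. We also require
\[
\e_j^{-2}\big(P(E^{h_j}(t_j+s))-p_\infty\big)\to e^{-2\lambda s}
\]
locally uniformly, which is possible by monotonicity and Proposition~\ref{freq}. The first two time steps move the set by $O(\sqrt{h_j})=o(\e_j^2)$ in $\|\cdot\|_*$, and we leave them out of all time integrals.

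We have $\|\hat z_j(s)\|_*^2\to\frac2\lambda e^{-2\lambda s}$. By \eqref{disc}, both $g^{h_j}(t_j+s)/\e_j$ and $\tilde g^{h_j}(t_j+s)/\e_j$ have lower limit at least $\sqrt{2\lambda}\,e^{-\lambda s}$. These lower bounds already give equality in the limit of \eqref{DG}. Therefore
\begin{equation}\label{strong}
\|\nabla\hat u_j(s)\|_2\to\sqrt{2\lambda}\,e^{-\lambda s}\quad\text{in }L^2_{loc}([0,\infty)).
\end{equation}
Using \eqref{disc} once more, we get
\[
\|\Delta\hat u_j+\lambda\hat z_j\|_*^2=\|\nabla\hat u_j\|_2^2-2\lambda\int\hat u_j\hat z_j+\lambda^2\|\hat z_j\|_*^2\to0\quad\text{in }L^1_{loc}([0,\infty)).
\]
Since $\Delta\hat u_j$ is the difference quotient of $\hat z_j$, it follows that $\hat z_j(s)-e^{-\lambda s}\hat z_j(0)\to0$ in $\|\cdot\|_*$.

Pass to a subsequence such that, for almost every $s$, these limits hold pointwise, and the step at time $t_j+s$ and its predecessor are good for large $j$. Fix such an $s$. By Lemma~\ref{euler}(a), or by \eqref{graphs} and Lemma~\ref{L1}, the support of $\hat z_j(s)$ has thickness $O(\e_j)$ in the radial or vertical direction. Hence $|\int\hat z_j(s)\phi|\le C\|\phi\|_2^{1/2}\|\phi\|_{H^1}^{1/2}$, and $\hat z_j(s)$ is precompact in $H^{-1}$. Along a further subsequence, $\hat z_j(0)\to z_0$ with $\|z_0\|_*^2=2/\lambda$. For almost every $s$,
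\[
\hat z_j(s)\to e^{-\lambda s}z_0,\qquad\nabla\hat u_j(s)\to e^{-\lambda s}\nabla U\ \text{ in }L^2,\qquad\text{where }-\Delta U=\lambda z_0.
\]

In case (D), the heights divided by $\e_j$ are bounded in $H^2(\Gamma)$. Let $e^{-\lambda s}\vf$ be a weak limit. By \eqref{slice}, $z_0=\vf\Ha\llcorner\Gamma$. Passing to the limit in $u=\kappa$ gives $U=-\vf''-\kappa_0^2\vf$ on $\Gamma$, for a suitable choice of the additive constant in $U$. This proves the proposition in case (D).

\textbf{Step 2: The limit in case (S).} For $s$ as above, take any subsequence along which $c_i\to\bar c_i$ for all $i$. The limits $\bar c_i$ may depend on $s$ and on the subsequence. Each $a_l$ occurs among them, say $n_l\ge1$ times.

By Lemma~\ref{L1}, $z_0$ is a measure supported on $\Gamma$. So the horizontal mean of any limit of $\hat u_j(s)$ is affine between consecutive $a_l$. By \eqref{graphs} it vanishes at each $\bar c_i$, and hence everywhere. Thus $z_0$ has zero horizontal means, and we normalize $U$ to have the same property.

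Let $\Phi$ be the solution of $-\Phi_{xx}=U$ with zero horizontal means. By \eqref{graphs},
\begin{equation}\label{wlim}
\sigma_iw_i/\e_j\to e^{-\lambda s}\Phi(\cdot,\bar c_i)\quad\text{in }C^1.
\end{equation}
Testing $\hat z_j(s)$ with functions of zero horizontal mean, we find $z_0=\sum_i\Phi\,\Ha\llcorner\{y=\bar c_i\}$. Set $\vf_l=\Phi(\cdot,a_l)$. Since $z_0$ is supported on $\Gamma$,
\begin{equation}\label{z0}
z_0=\sum_ln_l\vf_l\,\Ha\llcorner\{y=a_l\},\qquad\Phi(\cdot,\bar c_i)=0\ \text{ if }\bar c_i\notin\{a_1,\dots,a_n\}.
\end{equation}
In particular, if $\vf_l\ne0$, then $n_l$ does not depend on $s$ or on the subsequence.

The function $U$ cannot vanish on a component of $\T^2\setminus\Gamma$. Otherwise $\vf_l=0$ on the adjacent lines, so $U$ is harmonic across them, and by iteration $U\equiv0$. Consequently each component contains at most one horizontal line on which $U$ vanishes.

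\textbf{Step 3: Multiplicity.} We pass to the limit in \eqref{fluxeq} divided by $\e_j^2$. Layers with $d_i\to0$ do not contribute. Every other layer converges to a band $\bar\Omega_i$ in which $U$ is harmonic, and $\beta_i\to\bar\beta_i$. By \eqref{wlim}, $e^{\lambda s}\xi_i/\e_j$ converges with its gradient to a function $\bar\xi_i$, whose boundary values are
\[
\sigma_\iota\big(\psi'(\bar c_\iota)-\bar\beta_i\big)\Phi(\cdot,\bar c_\iota),\qquad\iota=i,i+1.
\]
At an end of the band that is not on $\Gamma$, we have $\Phi=0$. At an end on $\Gamma$, the graph has the orientation of $\Gamma$, so $\sigma_\iota\psi'(\bar c_\iota)=1$. The sign condition on $\psi$ then gives $\sigma_\iota\bar\beta_i=|\bar\beta_i|$. In both cases $\bar\xi_i=(1-|\bar\beta_i|)\Phi$ on $\bd\bar\Omega_i$.

Since $U$ is harmonic in the band,
\[
\int_{\bar\Omega_i}\nabla U\cdot\nabla\bar\xi_i=(1-|\bar\beta_i|)\int_{\bar\Omega_i}\nabla U\cdot\nabla\Phi,\qquad\int_{\bar\Omega_i}\nabla U\cdot\nabla\Phi=\int_{\bar\Omega_i}|\nabla\Phi_x|^2.
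\]
By \eqref{z0}, $\int_{\T^2}\nabla U\cdot\nabla\Phi=\lambda\sum_ln_l\|\vf_l\|_2^2$. Therefore
\begin{equation}\label{Mlim}
\frac{M_k-M_{k-1}}{h_j\e_j^2}\to e^{-2\lambda s}\Big(R-\lambda\sum_ln_l\|\vf_l\|_2^2\Big),\qquad R=\sum_i|\bar\beta_i|\int_{\bar\Omega_i}|\nabla\Phi_x|^2\ge0.
\end{equation}
By Step 2, only finitely many bands can occur. Hence there is $c_0>0$, independent of $s$, such that $R\ge c_0$ whenever some line $y=\bar c_i$ is not in $\Gamma$.

Fix $\rho>0$. Let $A_j$ be the set of $s\in[0,1]$ for which $\bd E^{h_j}(t_j+s)$ has a point at distance more than $\rho$ from $\Gamma$. The left side of \eqref{Mlim} is equi-integrable on bounded intervals, by \eqref{fluxbound} and \eqref{strong}. We subtract $c_0e^{-2\lambda s}\chi_{A_j}$ from it and apply Fatou's lemma on $[0,S]$. Since $M(t_j+S)\le C\E(t_j+S)$, letting $S\to\infty$ gives
\begin{equation}\label{upper}
\limsup_j\Big(\frac{M(t_j)}{\e_j^2}+c_0e^{-2\lambda}|A_j|\Big)\le\frac12\sum_ln_l\|\vf_l\|_2^2.
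\end{equation}

For a lower bound, let $F_l(x)$ be the integral of $z(t_j)(x,\cdot)$ over a small fixed interval around $a_l$. On that interval $\psi z=|y-a_l||z|$, and $z$ has opposite signs on the two sides of $a_l$. A subset of $(0,\infty)$ of measure $b$ has first moment at least $b^2/2$. Hence $M(t_j)\ge\frac12\sum_l\|F_l\|_2^2$. By Lemma~\ref{L1} and \eqref{z0}, $F_l/\e_j\rightharpoonup n_l\vf_l$ in $L^2$, and so
\begin{equation}\label{lower}
\liminf_j\frac{M(t_j)}{\e_j^2}\ge\frac12\sum_ln_l^2\|\vf_l\|_2^2.
\end{equation}

Comparing \eqref{upper} and \eqref{lower}, we conclude that $n_l=1$ whenever $\vf_l\ne0$, and that $|A_j|\to0$. Thus $z_0=\vf\Ha\llcorner\Gamma$ with $\vf=\Phi|_\Gamma$, and $\vf$ solves \eqref{eig}.

If $\lambda$ is not resonant, then all $n_l$ equal $1$. Take $\rho$ smaller than the distance from $\Gamma$ to the other horizontal nodal lines of $U$, and an admissible $s\in[0,1]$ that lies outside infinitely many $A_j$. Then $N=\sum_ln_l=n$.

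Finally, if $\bd E(t_j+s)$ has a point at distance more than $\rho$ from $\Gamma$, then so does $\bd E^h(t_j+s)$ for all small $h$. We may therefore choose $h_j$ so that the set of these $s\in[0,1]$ has measure at most $|A_j|+1/j$. Conversely, by the $L^1$ convergence, $\Gamma$ lies within distance $\rho$ of $\bd E(t)$ for all large $t$. This proves Theorem~\ref{mainMS}(i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main} for \eqref{MS}}]
By Proposition~\ref{blowup}, $\lambda$ is an eigenvalue and $\liminf_{t\to\infty}\|z(t)\|_1/\sqrt{\E(t)}>0$. With Lemma~\ref{L1}, this shows that $|E(t)\triangle E_\infty|$ is comparable to $\sqrt{\E(t)}$ for large $t$. Both claims now follow from Proposition~\ref{freq}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mainMS}(ii)}]
Under either assumption $N=n$: in the second case, $NL\le P(E(0))<(n+2)L$ and both $N$ and $n$ are even. So good sets are bounded by graphs over $\Gamma$.

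\textbf{Step 1: An inequality between regular times.} Let $G(t)=\liminf_{h\to0}\tilde g^h(t)$. Almost everywhere we have $c\sqrt\E\le G\le\tilde\gamma$, and hence $\gamma\le D/G$. Call $t$ \emph{regular} if $\E$ is continuous at $t$ and $G(t)<\eta_0$.

At a regular time we pass to the limit in the interpolants. We find that $\bd E(t)$ is the graph of a function $f(t)$ with $\|f(t)\|_{H^2}\le CG(t)$, and that $P(E(t))=p(t)$. Moreover, the curvature is the trace of a function with Dirichlet norm at most $G(t)$.

Let $s<t$ be regular, $\phi=f(t)-f(s)$ and $d=\|z(t)-z(s)\|_*$. Testing $z(t)-z(s)$ with extensions of $H^{1/2}$ functions on $\bd E(s)$ and using \eqref{slice}, we get $\|\phi\|_{H^{-1/2}}\le C(d+\|\phi\|_{L^3}^{3/2})$. On the other hand,
\[
\|\phi\|_{L^3}^{3/2}\le C\|\phi\|_{H^{1/6}}^{3/2}\le C\|\phi\|_{H^{-1/2}}^{11/10}\|\phi\|_{H^2}^{2/5}.
\]
As $\phi$ is small, $\|\phi\|_{L^3}^{3/2}\le Cd^{11/10}$. The convexity of the length of a graph and \eqref{slice} now give
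\begin{equation}\label{convex}
\E(s)-\E(t)\le G(s)\big(d+Cd^{11/10}\big).
\end{equation}

\textbf{Step 2: Almost every large time is regular.} We use the energy as a variable. Set $W(\tau)=1/G(t)$ if $\tau=\E(t)$, where $t$ is a differentiability point of $\E$ at which the inequalities for $G$ hold. Set $W(\tau)=0$ otherwise. Then $W(\tau)\le C\tau^{-1/2}$, and
\[
d\le\int_s^t\frac DG=\int_{\E(t)}^{\E(s)}W,\qquad d\le C(\E(s)-\E(t))^{1/2},
\]
the latter by \eqref{length}. Let $Z=\{W>1/\eta_0\}$. By \eqref{convex},
\begin{equation}\label{avg}
\fint_{\tau'}^\tau W\ge W(\tau)\big(1-C(\tau-\tau')^{1/20}\big)\qquad\text{for all }\tau'<\tau\text{ in }Z.
\end{equation}

By \eqref{basic}, for large $t_1$ there is an admissible $t_0\in[t_1-1,t_1]$ with $G(t_0)^2\le2\E(t_1-1)$. In particular, $Z$ accumulates at $0$. Put $\tau_0=\E(t_0)$ and $W_0=W(\tau_0)$. We may assume that $\tau_0$ is small and $W_0\ge8/\eta_0$.

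For $\tau'\in Z\cap(0,\tau_0)$ and $\rho\le\tau_0-\tau'$, let $S(\rho)=\sup_{(\tau',\tau'+\rho]}W$. Suppose that $S(\rho)>1/\eta_0$ and $S(\rho/2)<S(\rho)$. Apply \eqref{avg} at points $\tau>\tau'+\rho/2$ with $W(\tau)\to S(\rho)$. The left side is at most $\frac12(S(\rho/2)+S(\rho))$, so
\[
S(\rho/2)\ge(1-2C\rho^{1/20})S(\rho).
\]
This is trivial if $S(\rho/2)=S(\rho)$. Iterating from $\rho=\tau_0-\tau'$, we get $S(\rho)\ge W_0/2$ for all $\rho$.

Thus every point of $Z\cap(0,\tau_0]$ is in the closure of $\{W\ge W_0/3\}$. By \eqref{avg}, $W$ has average at least $W_0/4>1/\eta_0$ on every interval with endpoints in $\overline Z\cap(0,\tau_0]$. Therefore $\overline Z$ has no gaps in $(0,\tau_0)$, and $W\ge W_0/4$ almost everywhere there.

Since $D>0$ almost everywhere, we conclude that $G\le4G(t_0)\le Ce^{-\lambda t_1}$ for almost every $t>t_1$. By continuity in $L^1$, $\bd E(t)$ is a graph for all large $t$, and
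\begin{equation}\label{H2}
\|f(t)\|_{H^2}\le Ce^{-\lambda t}.
\end{equation}

\textbf{Step 3: The profile.} Let $(\theta,U_\theta)$ solve \eqref{eig} with eigenvalue $\lambda$. The function $\theta$ is smooth and $U_\theta$ is Lipschitz. At a good step in $[t,t+1]$, with $\e=C\sqrt{\E(t)}$, we have
\begin{align*}
\frac1h\int U_\theta(\chi_k-\chi_{k-1})=-\lambda\int_\Gamma u_k\theta&=-\lambda\int_\Gamma f'\theta'+O(g_k\e^{1/2}+\e^2)\\
&=-\lambda\int U_\theta(\chi_k-\chi_{E_\infty})+O(g_k\e^{1/2}+\e^2).
\end{align*}
At a bad step, the first and the last integral terms are both $O(g_k^2)$. Let $\Pi$ be the orthogonal projection of $H^{-1}$ onto the finite-dimensional eigenspace of $\lambda$. Summing and letting $h\to0$, we obtain
\[
\|\Pi z(t+s)-e^{-\lambda s}\Pi z(t)\|_*\le C\E(t)^{3/4}\le Ce^{-3\lambda t/2},\qquad0\le s\le1.
\]
Hence $\Pi z(t)=e^{-\lambda t}\vf\Ha\llcorner\Gamma+O(e^{-3\lambda t/2})$ for some $\vf$ in the eigenspace. By Proposition~\ref{blowup}, $\|z-\Pi z\|_*=o(\|z\|_*)$. Since $\|z\|_*$ has exponent exactly $\lambda$, we must have $\vf\ne0$. Thus $e^{\lambda t}z(t)\to\vf\Ha\llcorner\Gamma$, and \eqref{H2} gives $e^{\lambda t}f(t)\to\vf$ in $C^1$. The limits \eqref{limits} follow by Taylor expansion.
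\end{proof}

\begin{prop}\label{generic}
If $n=2$, no positive eigenvalue is resonant, unless $m=\frac12$ and $L>1$. For every direction and every $n$, no positive eigenvalue is resonant for Lebesgue almost every $(a_1,\dots,a_n)$.
\end{prop}

\begin{proof}
The potential $U$ in \eqref{eig} has zero horizontal means. Each Fourier mode $e^{ikx}v(y)$ of $U$, with $k\in\frac{2\pi}L\Z\setminus\{0\}$, satisfies
\[
-v''+k^2v=\mu\sum_lv(a_l)\delta_{a_l},\qquad v(y+1/L)=\varsigma v(y).
\]
Here the lines are repeated periodically, $\mu=\lambda/k^2$, $|\varsigma|=1$, and $\varsigma=1$ if $L=1$.

Suppose that an eigenfunction vanishes on $y=a_1$. Then some $v\ne0$ solves the Dirichlet problem on $(a_1,a_1+1/L)$. The derivative $v'$ does not jump at the endpoints, so $Q=v'(a_1+1/L)/v'(a_1)$ equals $\varsigma$. For $n=2$,
\[
Q=-\frac{\sinh k(a_2-a_1)}{\sinh k(a_1+1/L-a_2)}.
\]
This has modulus one only if $m=\frac12$, and then $Q=-1$.

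In general, the Dirichlet problem has $n-1$ eigenvalues $\mu$, all simple. They and the corresponding ratios $Q$ are real analytic on the connected set $a_1<\dots<a_n<a_1+1/L$. Multiply all the distances $a_l-a_1$ by $\tau\to0$. By the min-max principle, $\mu\le C/\tau$. Integrating the equation from $a_1$ gives $|v(a_n)|\le C\tau|v'(a_1)|$, so $Q\to0$. Hence $Q^2=1$ only on a null set. It remains to take the union over $k$, over the eigenvalues, and over the choice of the line.
\end{proof}

\begin{rmrk}\label{attained}
\upshape The exponent $\lambda_1$ does occur. Let $m=\frac12$, so that the strips of perimeter $2$ are the isoperimetric sets. Let $E(0)$ be bounded by the graph of $\delta\cos2\pi x$ over both sides of such a strip, with $\delta$ small. Then $p_\infty=2$, and $P-2\le Cg^2$ at every step. So \eqref{length} holds from time $0$, and $E_\infty$ is a nearby translate of the strip.

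As long as $\E>0$, the estimates of Proposition~\ref{freq} hold with $T=0$ and with constants independent of $\delta$. The part of $z(0)$ with zero horizontal means shows that $\Theta(0)\ge1/\lambda_1-o(1)$ as $\delta\to0$. By monotonicity, $I\ge c\E$. By \eqref{Iprime}, the function $J=I-C_0\E^{5/4}\ge I/2$ then satisfies $J'\ge-CJ$ in distributions, so the flow never stops. Finally, $1/\lambda\ge\Theta(0)$ and the spectrum is discrete. Hence $\lambda=\lambda_1=16\pi^3\tanh(\pi/2)$ for every flat flow starting from $E(0)$.
\end{rmrk}

\section{Exact Asymptotics of the Area-Preserving Curvature Flow}

In the scheme for \eqref{CF}, the set $E_k$ minimizes
\[
P(F)+\frac1h\mathcal D(F,E_{k-1}),\qquad\mathcal D(F,E)=\int_{F\triangle E}|\sd_E|,
\]
among sets of area $m$. It is of class $C^{2,\alpha}$ and satisfies
\begin{equation}\label{EL}
\sd_{E_{k-1}}=h(\Lambda_k-\kappa)\quad\text{on }\bd E_k
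\end{equation}
for some $\Lambda_k\in\R$. In this section we put
\[
P_k=P(E_k),\qquad g_k=\frac{\mathcal D(E_k,E_{k-1})^{1/2}}h,\qquad q_k=hg_k+P_{k-1}-P_k,\qquad\mu_k=\Ha\llcorner\bd E_k.
\]
By minimality, $hg_k^2\le P_{k-1}-P_k$. We use the following standard estimates, see \cite[Propositions 3.1 and 3.2, proof of Lemma 4.2]{Jul} and \cite[Proposition 3.2]{MSS}. As in \cite{ADK}, they apply on the torus.
\begin{itemize}
\item[(F1)] $|\sd_{E_{k-1}}|\le C\sqrt h$ on $E_k\triangle E_{k-1}$, and $|\kappa|\le C/\sqrt h$ on $\bd E_k$.
\item[(F2)] $\|\kappa-\Lambda_k\|_{L^2(\mu_k)}\le Cg_k$.
\item[(F3)] $P_k\le P(F)+Ch^{-1/2}|F\triangle E_k|$ whenever $F\triangle E_k$ lies in a ball of radius $c\sqrt h$.
\end{itemize}
By (F2) we can fix $\eta_0$ and $T$ such that Lemma~\ref{structure} applies, after time $T$, to every step with $g_k\le\eta_0$. We again call these steps good. As before, \eqref{alex} implies that $\E$ decays exponentially.

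\begin{lemma}\label{local}
After time $T$, for all Lipschitz functions $\phi$ and $\beta\ge0$ on $\T^2$,
\begin{align}
\int_{E_k\triangle E_{k-1}}\beta&\le Chg_k\|\beta\|_{L^2(\mu_{k-1})}+\operatorname{Lip}(\beta)\,h^2g_k^2,\label{swept}\\
\Big|\int\phi\,d(\mu_k-\mu_{k-1})\Big|&\le C\int_{E_k\triangle E_{k-1}}|\nabla\phi|+C\|\phi\|_\infty q_k.\label{transport}
\end{align}
\end{lemma}

\begin{proof}
Use normal coordinates over $\bd E_{k-1}$, up to the cut locus. By (F1), their Jacobian is bounded on $E_k\triangle E_{k-1}$. Let $a(x)$ be the area density of this set over the foot point $x$. The fiber over $x$ contributes at least $a(x)^2/C$ to $\mathcal D$, so $\|a\|_{L^2(\mu_{k-1})}\le Chg_k$. Comparing $\beta$ with its value at the foot point proves \eqref{swept}.

Next let $\phi\ge0$ and $A=\{\phi>\tau\}$. Put $F=(E_{k-1}\cap A)\cup(E_k\setminus A)$ and $\ell=\Ha(\bd^*A\cap(E_k\triangle E_{k-1}))$. For almost every $\tau$,
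\[
P(F)\le P_k-\mu_k(A)+\mu_{k-1}(A)+\ell,\qquad\mathcal D(F,E_{k-1})\le\mathcal D(E_k,E_{k-1}).
\]
We claim that $P_k\le P(F)+C(q_k+\ell)$. We may assume $P(F)\le P_k$. By \eqref{swept}, $||F|-m|\le Chg_k$. Fix a smooth vector field $X$ with $\int_{E_\infty}\operatorname{div}X=1$. Since $F$ is close to $E_\infty$ in $L^1$, the flow of $X$ restores the area within a time $Chg_k$. This changes the perimeter by at most $Chg_k$. By (F1), (F2) and \eqref{EL}, it changes $\mathcal D/h$ by at most
\[
Cg_k\Big(\int_{\bd^*F}|\sd_{E_{k-1}}|\,d\Ha+hg_k\Big)\le Cg_k\big(hg_k+\sqrt h\,\ell\big)\le C(q_k+\ell).
\]
The claim follows from the minimality of $E_k$.

Hence $\mu_k(A)-\mu_{k-1}(A)\le C(q_k+\ell)$. Integrating in $\tau$ with the coarea formula gives the upper bound in \eqref{transport} for $\phi\ge0$. For general $\phi$, apply this bound to $\|\phi\|_\infty\pm\phi$.
\end{proof}

The next lemma controls the displacement of each curve, including those bounding very thin layers. Nothing is assumed about the intermediate steps.

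\begin{lemma}\label{match}
Let $k<k'$ be good steps and $q=\sum_{k<j\le k'}q_j$. The curves of $\bd E_k$ and $\bd E_{k'}$ can be labeled so that their height functions $f_i$, $\tilde f_i$ satisfy $\sum_i\|\tilde f_i-f_i\|_2\le Cq$. In case (D) the labeling is that of the circles.
\end{lemma}

\begin{proof}
We work in charts in which both boundaries consist of $N'$ ordered Cartesian graphs. The graphs have slopes at most $(2N')^{-1/2}$ and stay at a fixed distance from the top and the bottom of the chart. In case (S) a single chart suffices, obtained by cutting $\T^2$ along a horizontal line far from all $2N$ graphs. In case (D) we use finitely many small rectangles, with $N'=2$ at the tangency points and $N'=1$ elsewhere. Vertical and radial displacements are comparable in $L^2$, so it is enough to estimate the former.

Denote the graphs in a chart again by $f_i$ and $\tilde f_i$. Let $\zeta$ be a product cutoff function for the chart, which depends only on $x$ in a band containing the graphs. Put
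\[
b=\sum_i|\tilde f_i-f_i|,\qquad\Psi=\sum_i\big((y-f_i)_+-(y-\tilde f_i)_+\big),\qquad\beta=\zeta b,\qquad S_j=\|\beta\|_{L^2(\mu_j)}.
\]
The functions $\beta$ and $\Psi$ are uniformly bounded and Lipschitz, and $|\Psi|\le b$. In particular $\|\beta\|_\infty^2\le CS_k$.

Let $S=\max_{k\le j\le k'}S_j$. If $|\phi|\le\beta^2$ and $|\nabla\phi|\le C\beta$, Lemma~\ref{local} gives
\begin{equation}\label{sum}
\Big|\int\phi\,d(\mu_j-\mu_k)\Big|\le Cq(S+q)\qquad\text{for }k\le j\le k'.
\end{equation}
The choice $\phi=\beta^2$ shows that $S\le C(S_k+q)$.

Now take $\phi=\zeta^2b\Psi$. The function $\bd_y\Psi$ is integer valued. Since both families of graphs are ordered, its nonzero summands at a given point have the same sign. Therefore
\[
\sum_i\big(\Psi(x,\tilde f_i)-\Psi(x,f_i)\big)=\int(\bd_y\Psi)^2\,dy\ge\int|\bd_y\Psi|\,dy=b.
\]
Inserting the length elements changes the left side by at most $b/2$. Hence $\int\phi\,d(\mu_{k'}-\mu_k)\ge cS_k^2$. By \eqref{sum}, $S_k^2\le Cq(S_k+q)$, so $S_k\le Cq$.
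\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mainCF} and of Theorem~\ref{main} for \eqref{CF}}]
Let $Y_k=\int(\kappa-\kappa_0)^2\,d\mu_k$. At good steps $Y_k\le Cg_k^2$. We fix $\vartheta>0$ small and then increase $T$.

\textbf{Step 1:} We show that if $k$ is good and $Y_k\le\vartheta^2$, then $k+1$ is good. Let $k'$ be the next good step, which occurs within unit time. At the intermediate steps $hg_j\le hg_j^2/\eta_0$. Hence the quantity $q$ of Lemma~\ref{match} satisfies $q\le C(P_k-P_{k'})+h\le\vartheta$.

The length is a convex functional of the height, the area is at most quadratic in it, and the two sets have the same area. By Lemma~\ref{match},
\[
P_k-P_{k'}\le C\big(\sqrt{Y_k}\,q+q^2\big)\le C\vartheta q.
\]
Absorbing the perimeter term in $q$, we obtain
\[
\sum_{k<j\le k'}g_j^2\le C\vartheta\sum_{k<j\le k'}g_j.
\]
If $k'>k+1$, then $g_{k'}\le\eta_0<g_j$ for $k<j<k'$. The right side is then at most $2C\vartheta\eta_0^{-1}\sum g_j^2$, which is impossible for small $\vartheta$.

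So $k'=k+1$. Write $\delta$ for increments from step $k$ to step $k+1$. We have found that $q_{k+1}\le Chg_{k+1}$, and therefore
\begin{equation}\label{onestep}
\|\delta f\|_2\le Chg_{k+1}\le Ch,\qquad\|\delta f\|_\infty\le Ch^{2/3}.
\end{equation}

\textbf{Step 2:} Under the same assumptions, we show that
\begin{equation}\label{Yrec}
Y_{k+1}-Y_k\le ChY_{k+1}\le C(P_k-P_{k+1}).
\end{equation}
Distinct sheets of a good set are at distance at least $c\sqrt h$. Indeed, suppose that two adjacent sheets are at distance $w\ll\sqrt h$. Removing a piece of length $4w$ from the layer between them saves at least $w$ in perimeter and changes the area by $O(w^2)$, contrary to (F3). By \eqref{onestep}, the point of $\bd E_k$ nearest to a given point of $\bd E_{k+1}$ thus lies on the sheet with the same label. These sheets have the same orientation, because $|E_{k+1}\triangle E_k|$ is small.

Parametrize each curve by the arclength $x$ of its reference circle or line, with the set on the left. Let $\alpha$ be the tangent angle and $J$ the length element, so that $\kappa J=\alpha'$. Put $K=\kappa_{k+1}-\kappa_0$ and $v=\Lambda_{k+1}-\kappa_{k+1}$.

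By \eqref{EL}, $v$ has the sign of the outward displacement. The area constraint gives $\min v\le0\le\max v$, and hence $\|v\|_\infty\le2\|K\|_\infty$. If $\bar x$ is the parameter of a nearest point on $\bd E_k$, then $|\delta f|+|x-\bar x|\le Ch\|K\|_\infty$. Differentiating \eqref{EL} along the curve gives, almost everywhere,
\[
hK'(x)=J_{k+1}(x)\sin\big(\alpha_{k+1}(x)-\alpha_k(\bar x)\big).
\]
Since $\alpha_k'$ is bounded in $L^2$, it follows that
\[
\delta\alpha=ahK'+\varrho,\qquad\tfrac12\le a\le2,\qquad\|\varrho\|_2\le Ch\|K\|_\infty.
\]
Moreover $|\delta J|\le C(|\delta\alpha|+|\delta f|)$, because $J=(1+\kappa_0f)/\cos(\alpha-\alpha_0)$, where $\alpha_0$ is the tangent angle of the reference curve.

We multiply the identity $\delta\big((\kappa-\kappa_0)J\big)=(\delta\alpha)'-\kappa_0\delta J$ by $K$ and integrate over all curves. Using Young's inequality and $\|K\|_2\le C$, we get
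\begin{align*}
\tfrac12(Y_{k+1}-Y_k)&\le-\int K'\,\delta\alpha+\int(\kappa_0|K|+K^2)|\delta J|\\
&\le-\tfrac h2\|K'\|_2^2+Ch\|K\|_\infty\big(\|K'\|_2+\|K\|_\infty\big)\le Ch\|K\|_2^2.
\end{align*}
The last step uses $\|K\|_\infty^2\le C\|K\|_2\|K\|_{H^1}$. This proves \eqref{Yrec}.

\textbf{Step 3:} By the dissipation inequality, $[T,T+1]$ contains a good step with $Y_k\le C\E(T)+o(1)$. By Steps 1 and 2 and induction, all later steps in any bounded time interval are good and satisfy $Y_k\le\vartheta^2$.

The heights are therefore bounded in $H^2$ and, by \eqref{onestep}, Lipschitz in time with values in $L^2$. The multipliers $\Lambda_k$ are bounded by (F2). Along a subsequence, the heights converge in $C^1$, locally uniformly in time. The left side of \eqref{EL} equals the outward increment of the height multiplied by $\nu_0\cdot\nu+o(1)$. So every limit curve solves $V=\Lambda(t)-\kappa$ almost everywhere for $t>T+1$.

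Conservation of area identifies $\Lambda$. It is $2\pi n$ divided by the total length in case (D), and it is zero in case (S). By interpolation, the heights and their first space derivatives are H\"older continuous in $(x,t)$. Interior parabolic Schauder estimates then give smoothness, with all derivatives bounded uniformly for $t\ge T+2$.

In case (S) the equation is $\bd_tf_i=(\arctan f_i')'$. Thus the means $c_i$ are constant, and $f_i\to c_i$. If $c_i=c_{i+1}$, the ordering forces $f_i\equiv f_{i+1}$, and this pair does not contribute to $\bd E(t)$. After deleting such pairs, exactly one graph remains over each component of $\Gamma$. In case (D) the curves are eventually strictly convex and bound disjoint regions, so they share no arc.

In both cases $\bd E(t)$ is, for large $t$, the graph of a smooth function $f(t)$ on $\Gamma$, and $P(E(t))$ is its length. By \eqref{onestep}, $\int_t^{t+1}\|\bd_tf\|_2\le C\sqrt{\E(t)}$. Hence $\|f(t)\|_2\to0$ exponentially.

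\textbf{Step 4:} Define $\mathcal Af=-f''-\kappa_0^2(f-\fint_\Gamma f)$. This operator is self-adjoint on $L^2(\Gamma)$ and bounded below, and its positive eigenvalues are those of \eqref{eig}. By the uniform bounds and interpolation,
\[
\bd_tf=-\mathcal Af+\mathcal Q,\qquad\|\mathcal Q\|_2\le C\|f\|_{C^2}^2\le C\|f\|_2^{3/2}.
\]
If $f$ vanishes at some time, it vanishes afterwards by Gronwall's lemma. Otherwise we argue as in \cite{AN,FS}. The quotient $\mathcal N=\langle\mathcal Af,f\rangle/\|f\|_2^2$ satisfies
\[
\mathcal N'=\frac{-2\|(\mathcal A-\mathcal N)f\|_2^2+2\langle(\mathcal A-\mathcal N)f,\mathcal Q\rangle}{\|f\|_2^2}\le C\|f\|_2.
\]
It is bounded below, so it has a finite limit $\lambda$. Since $(\log\|f\|_2)'=-\mathcal N+o(1)$, we get $\frac1t\log\|f\|_2\to-\lambda$. In particular $\lambda>0$ and $\|\mathcal Q\|_2\le Ce^{-5\lambda t/4}$.

We apply Duhamel's formula forward in time to the spectral components at or above $\lambda$, and from $t=\infty$ to those below $\lambda$. This gives
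\[
f(t)=e^{-\lambda t}\vf+O(e^{-(\lambda+c)t})\quad\text{in }L^2(\Gamma),
\]
with $c>0$ and $\mathcal A\vf=\lambda\vf$. Since the exponent of $\|f\|_2$ is exactly $\lambda$, we have $\vf\ne0$. Interpolating with the uniform bounds, we get $e^{\lambda t}f(t)\to\vf$ in $C^\infty(\Gamma)$.

The limits \eqref{limits} follow by Taylor expansion, as in Lemma~\ref{euler}. If disks are tangent, the regions swept by different arcs can overlap only within distance $O(e^{-\lambda t/2})$ of the tangency points, which does not affect the first limit. This proves Theorem~\ref{mainCF}, and with it Theorem~\ref{main} for \eqref{CF}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFJM} E. Acerbi, N. Fusco, V. Julin, M. Morini, \emph{Nonlinear stability results for the modified Mullins-Sekerka and the surface diffusion flow}, J. Differential Geom. 113 (2019), 1--53.
\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.
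\bibitem{ATW} F. Almgren, J. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{ADK} V. Arya, D. De Gennaro, A. Kubin, \emph{The asymptotic of the Mullins-Sekerka and the area-preserving curvature flow in the planar flat torus}, J. Differential Equations, doi:10.1016/j.jde.2025.113755. Numbering as in arXiv:2503.05399.
\bibitem{AJJ} V. Arya, S. Jeon, V. Julin, \emph{Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions}, arXiv:2603.24091.
\bibitem{ES} J. Escher, G. Simonett, \emph{A center manifold analysis for the Mullins-Sekerka model}, J. Differential Equations 143 (1998), 267--292.
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, T. M. Simon, \emph{A weak-strong uniqueness principle for the Mullins-Sekerka equation}, arXiv:2404.02682.
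\bibitem{FS} C. Foias, J.-C. Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier-Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. 33 (1984), 459--477.
\bibitem{FJM} N. Fusco, V. Julin, M. Morini, \emph{Consistency and asymptotic regularity for the Mullins-Sekerka flat flow in 3D}, arXiv:2612.22780.
\bibitem{HS} S. Hensel, K. Stinson, \emph{Weak solutions of Mullins-Sekerka flow as a Hilbert space gradient flow}, arXiv:2206.08246.
\bibitem{Jul} V. Julin, \emph{Flat flow solution to the mean curvature flow with volume constraint}, arXiv:2301.10089.
\bibitem{JMPS} V. Julin, M. Morini, M. Ponsiglione, E. Spadaro, \emph{The asymptotics of the area-preserving mean curvature and the Mullins-Sekerka flow in two dimensions}, Math. Ann., doi:10.1007/s00208-022-02497-3.
\bibitem{JN} V. Julin, J. Niinikoski, \emph{Consistency of the flat flow solution to the volume preserving mean curvature flow}, arXiv:2206.05002.
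\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.
\bibitem{Luk} S. Luki\'c, \emph{Relaxation of perturbed circles in flat spaces for the Mullins-Sekerka evolution in two dimensions}, arXiv:2504.12094.
\bibitem{MSS} L. Mugnai, C. Seis, E. Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016), Art. 18.
\bibitem{Rog} M. R\"oger, \emph{Existence of weak solutions for the Mullins-Sekerka flow}, SIAM J. Math. Anal. 37 (2005), 291--301.
\bibitem{SWW} W. Shi, M. G. Westdickenberg, M. Westdickenberg, \emph{Sharp convergence to the half-space for Mullins-Sekerka in the plane}, arXiv:2511.23270.
\end{thebibliography}

\end{document}
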